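\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\heading}[1]{\bigskip\begin{center}{\large\textbf{#1}}\end{center}}
\newcommand{\lead}[1]{\bigskip\textbf{#1}}

\begin{document}

\begin{center}
{\large \textbf{THE REPRESENTATION PROBLEM FOR SMOOTH SUMS\\ OF GENERALIZED RIDGE FUNCTIONS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\lead{Abstract.} Let $A^1,\dots,A^k$ be arbitrary real matrices, and let a function of class $C^s$, $0\le s\le\infty$, on an open convex set be a sum of generalized ridge functions $f_i(A^ix)$. We prove that the $f_i$ can be replaced by functions of class $C^s$ whenever they are measurable. If the matrices have algebraic entries, the same is true with no assumption on the $f_i$. For arbitrary matrices and arbitrary $f_i$ we determine exactly which additional terms occur. This solves the smoothness problem for ridge functions of any number of variables, with no loss of derivatives. We also prove that the sums of continuous generalized ridge functions with fixed matrices form a closed space.

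\lead{Mathematics Subject Classification:} 26B40, 39B22, 41A30, 35E20.

\textbf{Keywords:} generalized ridge function; smoothness problem; difference operator; measurable cocycle; subspace arrangement.

\heading{1. Introduction}

Let $\Omega\subset\R^n$ be a nonempty open convex set, for instance $\R^n$ itself. For $i=1,\dots,k$, let $A^i$ be a real $n_i\times n$ matrix of rank $n_i$, where $1\le n_i<n$. Suppose that $f\in C^s(\Omega)$, $0\le s\le\infty$, and that
\begin{equation*}
f(x)=\sum_{i=1}^k f_i(A^ix),\qquad x\in\Omega, \tag{1.1}
\end{equation*}
for some real functions $f_i$. Can one then write
\begin{equation*}
f(x)=\sum_{i=1}^k g_i(A^ix),\qquad g_i\in C^s(A^i\Omega)\,? \tag{1.2}
\end{equation*}
The summands are called generalized, or multivariate, ridge functions. They occur in multi-index models and in the theory of the X-ray and plane transforms. Buhmann and Pinkus \cite{BP} asked the question for ordinary ridge functions, that is, for $n_i=1$. Its matrix form is discussed by Pinkus \cite[Chapter 2]{Pbook}.

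The case $n_i=1$, with pairwise independent rows, has been studied in detail. On $\R^n$, Buhmann and Pinkus \cite{BP} gave a positive answer for locally integrable $f_i$ and $s\ge k-1$. Pinkus \cite{P} extended it to all $s$ and to a class of $f_i$ that includes the measurable functions. Konyagin and Kuleshov \cite{KK} studied convex domains, where the summands may grow near the boundary. For arbitrary $f_i$ on the line, Aliev and Ismailov \cite{AI} obtained (1.2) up to a polynomial of degree at most $k-1$ and removed this polynomial for rational directions (see also \cite{AIs}). Aliev \cite{A} has recently shown that for some transcendental directions it cannot be removed.

The positive results rest on one fact: differences of $f$ isolate all differences of order $k-1$ of each $f_i$. This fails as soon as two of the matrices have row spaces with nonzero intersection. For example,
\[
x_1h(x_3)+x_2h(x_3)-(x_1+x_2)h(x_3)=0
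\]
for every function $h$. Thus even continuous summands need not share the smoothness of their sum. The $g_i$ have to be constructed, and constructions that differentiate $f$ and then integrate in other directions lose derivatives.

Several results are known for general matrices. Lin and Pinkus \cite{LP} described the closure of the sums (1.2) through the polynomials vanishing on the row spaces. For $s=\infty$, the Ehrenpreis--Malgrange--Palamodov theory turns the corresponding differential equations into a representation, but it does not preserve a finite order of smoothness. Closedness in $L^p$ for special families of subspaces was studied in \cite{PSS,Bo}. If $f$ is a polynomial, then the $g_i$ can be taken to be polynomials in two cases: when the $f_i$ are distributions (Christ, Li, Tao and Thiele \cite{CLTT}), and when the matrices are rational (Christ \cite[Theorem 2.2]{C}).

In this paper we treat all matrices and all $s$. We show that (1.2) holds if the $f_i$ are measurable, and also if $f$ is only a locally uniform limit of sums of continuous generalized ridge functions (Theorem 4.1). When nothing is assumed about the $f_i$, we show that
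\begin{equation*}
f(x)=\sum_{i=1}^k g_i(A^ix)+\sum_{l}P_l(x)\,h_l(B^lx). \tag{1.3}
\end{equation*}
Here $g_i$ and $h_l$ are of class $C^s$, each $P_l$ is a polynomial of degree at most $k-1$, and $B^lx$ consists of the variables shared by several of the $A^ix$. Theorem 4.2 specifies these terms so that (1.3) becomes equivalent to (1.1). For ordinary ridge functions there are no shared variables, and we recover the theorem of \cite{AI}. The second sum is not needed if the matrices have algebraic entries, or if all $n_i=n-1$ (Corollary 4.1).

The main tool is a decomposition theorem for the solutions of certain partial difference equations. We prove it for $C^s$ functions and for measurable functions. Our inductions over subspaces are akin to the one used by Christ \cite{C} on lattices. The use of measurable cohomology for such equations is due to Austin \cite{Au}, who worked on compact groups. An earlier result in the same spirit is Laczkovich's theorem on measurable differences \cite{La}.

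\heading{2. Functions of a given type}

Put $V_i=\ker A^i$, and $V_S=\sum_{i\in S}V_i$ for $S\subset\{1,\dots,k\}$. Given a subspace $H$, we call a function on $\Omega$ \emph{$H$-invariant} if it is constant on each set $\Omega\cap(x+H)$. The functions $g(A^ix)$ with $g\in C^s(A^i\Omega)$ are exactly the $V_i$-invariant members of $C^s(\Omega)$. Whenever $H$ is fixed, we write $x=y+z$ with $y\in H$ and $z\in H^\perp$.

Let $\mathcal D$ be the ring of differential operators with constant real coefficients. Let $I_H$ be the ideal generated by the derivatives $\partial_v$, $v\in H$. For finite sets $\HH,\KK$ of subspaces put
\[
I_\HH=\prod_{H\in\HH}I_H,\qquad \HH+\KK=\{H+K:\ H\in\HH,\ K\in\KK\}.
\]
We write $H$ in place of $\{H\}$.

\lead{Definition 2.1.} A distribution on $\Omega$ has \emph{type} $\HH$ if it is annihilated by some power of $I_\HH$. Only zero has type $\emptyset$.

\lead{Lemma 2.1.} \textit{(a) If every member of $\HH$ contains a member of $\KK$, then type $\HH$ implies type $\KK$.}

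\textit{(b) Types $\HH$ and $\KK$ together imply type $\HH+\KK$.}

\textit{(c) Type $\HH$ is preserved by sums, by differentiation and by multiplication by polynomials.}

\textit{(d) A function $u\in C^s(\Omega)$ satisfies $I_H^Nu=0$ if and only if}
\begin{equation*}
u(x)=\sum_{|\alpha|<N}y^\alpha u_\alpha(z) \tag{2.1}
\end{equation*}
\textit{with coefficients of class $C^s$. If such a function also has type $\KK$, then so do its coefficients.}

\lead{Proof.} In (a) we have $I_\KK^{|\HH|}\subset I_\HH$. For (b), note that $I_{H+K}=I_H+I_K$ and expand $\prod_{H,K}(I_H+I_K)$. A term that misses some $I_H$ contains every $I_K$, so the product lies in $I_\HH+I_\KK$. Part (c) follows from the Leibniz rule.

In (d), mollification shows that $u$ is locally a polynomial in $y$ of degree less than $N$. The sections of $\Omega$ are connected, so (2.1) follows. The converse is clear. Choose small points $y_j\in H$ that are unisolvent for such polynomials, and let $L_j$ be the Lagrange polynomials. Then
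\begin{equation*}
\sum_\alpha \eta^\alpha u_\alpha(z)=\sum_j L_j(\eta-y)\,u(x+y_j),\qquad \eta\in H, \tag{2.2}
\end{equation*}
which shows that $u_\alpha\in C^s$. The last assertion follows from (c) and Taylor's formula $\alpha!\,u_\alpha=\sum_\beta(-y)^\beta\partial_y^{\alpha+\beta}u/\beta!$.

\bigskip

Measurable functions cannot be differentiated, so for them we use the differences $\Delta_hu(x)=u(x+h)-u(x)$. We work locally and allow parameters. A \emph{germ} will mean a germ at the origin of a real measurable function $u(x,t)$ on $\R^n\times\R^r$, modulo null sets. The number $r\ge0$ of parameters is arbitrary, and differences act on $x$ only.

\lead{Definition 2.2.} A germ $u$ has \emph{type} $\HH$ if there are $N$ and $\varepsilon>0$ such that
\[
\prod_{H\in\HH}\prod_{j=1}^N\Delta_{h_{H,j}}\,u=0\quad\text{a.e. on }\{|x|<\varepsilon,\ |t|<\varepsilon\}
\]
for all $h_{H,j}\in H$ with $|h_{H,j}|<\varepsilon$.

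\bigskip

For continuous functions near the origin the two definitions agree. Indeed, $\partial_h$ is a limit of difference quotients, and $\Delta_hu=\int_0^1\partial_hu(\cdot+\tau h)\,d\tau$.

\lead{Lemma 2.2.} \textit{Parts (a) and (b) of Lemma 2.1 hold for germs, and so does part (c) for sums and for multiplication by polynomials. A germ has type $H$ if and only if it has the form (2.1) with measurable coefficients $u_\alpha(z,t)$. If it also has type $\KK$, then so do the coefficients.}

\lead{Proof.} The arguments for (a), (b) and (c) apply to differences with small steps, because
\[
\Delta_{h+h'}u=\Delta_hu+(\Delta_{h'}u)(\cdot+h),\qquad
\Delta_h(\ell u)=\ell\,\Delta_hu+\ell(h)\,u(\cdot+h)
\]
for a linear function $\ell$.

Let $u$ have type $H$. For almost every small $(z,t)$, the equation $\Delta_h^Nu=0$ holds for almost all $y,h$ in a fixed small ball of $H$. It expresses the value at $y$ through the values at $y+h,\dots,y+Nh$. For large $M$ the set where $|u|>M$ has small measure, so $h$ can be chosen to make all these points avoid it. Thus $u$ is essentially bounded in $y$ on that ball. On a smaller fixed ball it is therefore a distribution whose derivatives of order $N$ vanish, that is, a polynomial. By (2.2), with sufficiently small $y_j$, the coefficients are measurable and inherit any other type of $u$. The converse is clear.

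\bigskip

Fix $v\in\R^n$. A \emph{$p$-cochain} is a germ $c(t_1,\dots,t_p;x)$ in which $p$ real parameters have been singled out. The other parameters are omitted from the notation. Put
\begin{align*}
dc(t_0,\dots,t_p;x)={}&c(t_1,\dots,t_p;x+t_0v)+\sum_{j=1}^p(-1)^jc(t_0,\dots,t_{j-1}+t_j,\dots,t_p;x)\\
&+(-1)^{p+1}c(t_0,\dots,t_{p-1};x).
\end{align*}
In particular, $du=\Delta_{t_0v}u$ for $p=0$. The operator $d$ preserves types, and $d^2=0$. We call $c$ a \emph{cocycle} if $dc=0$. The same formula defines $d$ on functions that do not depend on $x$.

We will use three known theorems. The first is the Ehrenpreis--Malgrange approximation theorem.

\lead{Theorem 2.1} (see \cite[Section 7.6]{Ho}). \textit{On an open convex set, every $C^\infty$ solution of a homogeneous system of linear differential equations with constant coefficients is a limit in $C^\infty$ of exponential polynomial solutions.}

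\bigskip

The second says that the measurable cohomology groups $H^p(\R,\R)$ of Moore \cite{Mo} vanish for $p\ge2$. They agree with the continuous cohomology groups (see \cite{Wi} and \cite[Theorem A]{AM}), which vanish by van Est's theorem.

\lead{Theorem 2.2.} \textit{If $p\ge2$ and a measurable function $c:\R^p\to\R$ satisfies $dc=0$ a.e., then $c=db$ a.e. for a measurable function $b:\R^{p-1}\to\R$.}

\bigskip

If $c$ depends measurably on parameters, then $b$ can be chosen to do so as well. Indeed, with the topology of local convergence in measure, $d$ is a continuous homomorphism of the Polish group $L^0(\R^{p-1})$ onto the Polish group of cocycles. Hence it has a Borel right inverse. Moreover, measurable maps into $L^0$ are the same as jointly measurable functions (see \cite{Mo}).

The third theorem concerns Castelnuovo--Mumford regularity. It is needed only for the bound on the degrees in (1.3).

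\lead{Theorem 2.3} (Derksen and Sidman \cite{DS}). \textit{Let $J$, $J_i$ and $I_i$ be finitely many homogeneous ideals of a real polynomial ring. Assume that $I_iJ_i\subset J\subset J_i$ for all $i$, and that $\sum_iI_i$ is the ideal $\mathfrak m$ generated by the variables. If $r\ge2$ and every $J_i$ is $(r-1)$-regular, then $J$ is $r$-regular.}

\bigskip

We also use three standard facts. An ideal generated by linear forms is $1$-regular. Adjoining variables does not change regularity. Finally, if $J$ is $r$-regular and $q$ is homogeneous of degree at least $r$, then $\mathfrak mq\subset J$ implies $q\in J$.

\heading{3. Some auxiliary results on decompositions}

The first lemma is the step that prevents a loss of derivatives. We split a function into pieces and differentiate each piece only in the directions in which it has been smoothed.

\lead{Lemma 3.1.} \textit{Let $v_1,\dots,v_m\notin H$, with repetitions allowed, and put $L=\partial_{v_1}\cdots\partial_{v_m}$. If $u\in C^s(\Omega)$ and $I_H^NLu=0$, then there is $w\in C^s(\Omega)$ such that $I_H^Nw=0$ and $Lw=Lu$.}

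\lead{Proof.} Take open convex sets $\Omega'\Subset\Omega''\Subset\Omega$. Let $\varphi\in C^\infty(\R)$ have integral $1$ and support in a sufficiently small neighborhood of $0$. Choose linear functions $\ell_j$ with $\ell_j(v_j)=1$ and $\ell_j|_H=0$, and put
\[
E_jg(x)=\int g(x+\tau v_j)\varphi(\tau)\,d\tau,\qquad
R_jg(x)=\int_0^{\ell_j(x)}g(x-\tau v_j)\,d\tau .
\]
Both $E_j$ and $\partial_{v_j}E_j$ are convolutions with finite measures of small support. Also $1-E_j=G_j\partial_{v_j}$, where $G_j$ is another such convolution. The operator $R_j$ preserves $C^s(\R^n)$, commutes with translations along $H$, and satisfies $\partial_{v_j}R_j=1$.

For $T\subset\{1,\dots,m\}$ define, on $\Omega''$,
\[
u_T=\prod_{j\in T}E_j\prod_{j\notin T}(1-E_j)\,u,\qquad L_T=\prod_{j\in T}\partial_{v_j}.
\]
Then $u=\sum_Tu_T$, and
\[
L_Tu_T=\prod_{j\in T}(\partial_{v_j}E_j)\prod_{j\notin T}(1-E_j)\,u=\prod_{j\in T}E_j\prod_{j\notin T}G_j\,Lu .
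\]
The middle expression shows that $L_Tu_T\in C^s(\Omega'')$. The last one shows that it is annihilated by $I_H^N$, so it has the form (2.1). Cutting off its coefficients in the variable $z$, we obtain a function in $C^s(\R^n)$ of the form (2.1) that equals $L_Tu_T$ on $\Omega'$. Apply to it the operators $R_j$, $j\in T$, and call the result $w_T$. Then $I_H^Nw_T=0$, and $L_Tw_T=L_Tu_T$ on $\Omega'$. Since $L_T$ divides $L$, we get $L\sum_Tw_T=Lu$ on $\Omega'$.

Now exhaust $\Omega$ by open convex sets $\Omega_1\Subset\Omega_2\Subset\cdots$. We have found $w_\nu\in C^s(\R^n)$ with $I_H^Nw_\nu=0$ and with $Lw_\nu=Lu$ on $\Omega_\nu$. On $\Omega_\nu$ the difference $w_{\nu+1}-w_\nu$ solves the system $Lg=0$, $I_H^Ng=0$. By mollification and Theorem 2.1, it can be approximated in $C^{\min(s,\nu)}(\overline{\Omega}_{\nu-1})$ by real global solutions of this system. Subtracting such solutions successively from the $w_{\nu+1}$, we make these norms smaller than $2^{-\nu}$. The sequence $w_\nu$ then converges in $C^s(\Omega)$ to the required function.

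\lead{Theorem 3.1.} \textit{If $u\in C^s(\Omega)$ has type $\HH$, then $u=\sum_{H\in\HH}u_H$, where $u_H\in C^s(\Omega)$ has type $H$.}

\lead{Proof.} We may assume that $|\HH|\ge2$. We use induction on the largest codimension $e$ of a member of $\HH$, and then on the number of members of codimension $e$. Let $H$ be one of them. Every other $K\in\HH$ contains a vector $v_K\notin H$. Let $\KK$ be the set of the lines $\R v_K$.

For large $N$, Lemma 3.1 applies with $L=\prod_K\partial_{v_K}^N$. It gives a function $w\in C^s(\Omega)$ such that
\begin{equation*}
w\text{ has type }H,\qquad u-w\text{ has type }\KK. \tag{3.1}
\end{equation*}
The function $u-w$ also has type $\HH$. By Lemma 2.1 it has type $\HH+\KK$, and hence type
\[
(\HH\setminus\{H\})\cup(H+\KK).
\]
This set has fewer members of codimension $e$, and none of larger codimension. So $u-w$ decomposes by the induction hypothesis. Its summands of type $H+\R v_K$ have type $H$, and we add them to $w$.

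\bigskip

The operators $E_j$ and $R_j$ are not defined on measurable functions. The next two lemmas take their place.

\lead{Lemma 3.2.} \textit{Theorem 2.2 also holds for germs at the origin, with parameters.}

\lead{Proof.} It suffices to extend a cocycle germ to a cocycle on $\R^p$, while the parameters stay in a fixed neighborhood. Call a tuple $\sigma=(a_0,\dots,a_j)$ of real numbers a $j$-simplex. Extend a representative of the germ by zero and put
\[
C(a_0,\dots,a_p)=c(a_1-a_0,\dots,a_p-a_{p-1}).
\]
We regard $C$ as a linear function on formal sums of simplices. In this proof $\partial$ is the boundary operator. For some $r>0$ we have $C\partial=0$ a.e. on the $(p+1)$-simplices of diameter less than $r$.

We use barycentric subdivision (see \cite[Proposition 2.21]{Ha}), with the barycenters displaced in order to avoid null sets. Take small numbers $\xi_0,\dots,\xi_{p+1}$, and put $b_\sigma=\xi_j+(a_0+\dots+a_j)/(j+1)$. On the augmented complex define
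\[
\Sigma\sigma=b_\sigma*\Sigma\partial\sigma,\qquad \Theta\sigma=b_\sigma*(\sigma-\Theta\partial\sigma),
\]
where $*$ adjoins a first vertex, $\Sigma\emptyset=\emptyset$ and $\Theta\emptyset=0$. Induction on $j$ gives
\[
\partial\Sigma=\Sigma\partial,\qquad \partial\Theta+\Theta\partial=1-\Sigma .
\]
Both operators commute with translations. The simplices in $\Sigma\sigma$ have diameter at most $\frac{j}{j+1}\operatorname{diam}\sigma+2\max|\xi_i|$. Those in $\Theta\sigma$ have diameter at most $\operatorname{diam}\sigma+2\max|\xi_i|$. The vertices of any of these simplices are distinct original vertices and displaced barycenters of faces of distinct dimensions. So each simplex is a surjective linear function of $(\sigma,\xi)$. For almost every $\xi$ we may therefore substitute it into identities that hold a.e.

Fix a sufficiently small $\xi$ of this kind, and put
\[
C'=C-C\partial\Theta=C\Sigma+C\Theta\partial .
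\]
Then $C'$ is translation invariant, and $C'=C$ a.e. on simplices of diameter less than $r/2$. Also $C'\partial=C\partial\Sigma=0$ a.e. on simplices of diameter less than $\frac{2p+3}{2p+2}\,r$. Repeating this step, we obtain a sequence that stabilizes on every bounded set. Its limit is the required extension.

\lead{Lemma 3.3.} \textit{Let $c$ be a $p$-cocycle of type $H$. Assume that $p\ge2$, or that $p=1$ and $v\notin H$. Then $c=db$ for a cochain $b$ of type $H$.}

\lead{Proof.} First let $v\notin H$. Take a linear function $\ell$ with $\ell(v)=1$ and $\ell|_H=0$. For a small number $a$ put $t_0=\ell(x)-a$ and
\[
b(t_1,\dots,t_{p-1};x)=c(t_0,t_1,\dots,t_{p-1};x-t_0v).
\]
The map $(a,x)\mapsto(t_0,x-t_0v)$ is invertible. Hence, for almost every small $a$, the germ $b$ is well defined and is a polynomial in $y$, and we may evaluate the equation $dc=0$ at $(t_0,\dots,t_p;x-t_0v)$. The result is $c=db$.

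Now let $v\in H$ and $p\ge2$, and write $c=\sum y^\alpha c_\alpha$. The cochain $d(y^\alpha c_\alpha)-y^\alpha dc_\alpha$ has degree less than $|\alpha|$ in $y$. So the coefficients of highest degree are cocycles. They do not depend on $y$. Lemma 3.2, with $z$ among the parameters, gives $c_\alpha=db_\alpha$ for these $\alpha$, with $b_\alpha$ independent of $y$. Subtracting $\sum d(y^\alpha b_\alpha)$ lowers the degree of $c$, and we finish by induction.

\lead{Theorem 3.2.} \textit{If a germ $u$ has type $\HH$, then $u=\sum_{H\in\HH}u_H$, where the germ $u_H$ has type $H$.}

\lead{Proof.} Together with the theorem we prove the following statement.

\smallskip
$(*)$ For every $v$ and every $p\ge2$, each $p$-cocycle of type $\HH$ equals $db$ for a cochain $b$ of type $\HH$.
\smallskip

We use induction on a bound $e$ for the codimensions of the members of $\HH$. If $|\HH|\le1$, and in particular if $e=0$, the theorem is trivial and $(*)$ follows from Lemma 3.3. Assume both statements for the bound $e-1$.

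Choose $H$, $v_K$ and $\KK$ as in the proof of Theorem 3.1. That proof applies to germs once we have found a germ $w$ satisfying (3.1). Since $u$ has type $\HH$, there are $v_1,\dots,v_m$ among the $v_K$ such that
\begin{equation*}
\Delta_{t_1v_1}\cdots\Delta_{t_mv_m}u\ \text{ has type }H, \tag{3.2}
\end{equation*}
where $t_1,\dots,t_m$ are new parameters. We show by induction on $m$ that every germ $u$ satisfying (3.2) admits a germ $w$ satisfying (3.1). For $m=0$ take $w=u$.

Let $m\ge1$, and let $d$ refer to $v=v_m$. The cochain $du$ satisfies (3.2) with $m-1$ differences. Hence $du=a+b$, where $a$ has type $H$ and $b$ has type $\KK$. The $2$-cocycle $da=-db$ has both types, and therefore type $H+\KK$. The members of $H+\KK$ have codimension $e-1$. By $(*)$ we have $da=dc$ for a $1$-cochain $c$ of type $H+\KK$, and $c$ has both type $H$ and type $\KK$. Thus $a-c$ is a $1$-cocycle of type $H$. Since $v\notin H$, Lemma 3.3 gives $a-c=dw$ with $w$ of type $H$. It follows that
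\[
\Delta_{tv}(u-w)=b+c
\]
has type $\KK$. The identities that express this hold for almost every small $t$. They then hold for every small $t$, because translation is continuous in measure. As $\R v\in\KK$, the germ $u-w$ has type $\KK$. This proves (3.1), and with it the theorem for the bound $e$.

It remains to prove $(*)$ for the bound $e$, which we do by induction on $|\HH|$. Take $H\in\HH$ and put $\HH'=\HH\setminus\{H\}$. By the theorem, a $p$-cocycle of type $\HH$ can be written as $a+b$, with $a$ of type $H$ and $b$ of type $\HH'$. The $(p+1)$-cocycle $da=-db$ has type $H+\HH'$, and this set has fewer members than $\HH$. So $da=dc$ with $c$ of type $H+\HH'$. Now $a-c$ and $b+c$ are $p$-cocycles of types $H$ and $\HH'$. The induction hypothesis applies to both.

\bigskip

We turn to polynomials. Let $\WW_S$ be the space of polynomials on $\R^n$ of the form $\sum_{i\in S}f_i(A^ix)$ with arbitrary $f_i$. Let $\RR_S\subset\WW_S$ consist of the sums in which the $f_i$ are polynomials. The letter $\VV$ stands for either $\RR$ or $\WW$. We omit the subscript when $S=\{1,\dots,k\}$. Let $\VV_S^\perp$ be the ideal of all operators in $\mathcal D$ that annihilate $\VV_S$.

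The space $\VV_S$ is invariant under dilations, so it contains the homogeneous parts of its members. It is also invariant under translations. Hence $q\in\VV_S^\perp$ as soon as $(qP)(0)=0$ for all $P\in\VV_S$. Thus, in each degree, $\VV_S$ and $\VV_S^\perp$ are each other's annihilators for the pairing $(qP)(0)$.

If $i\in S$ and $v\in V_i$, then $\Delta_{tv}$ maps $\VV_S$ into $\VV_{S\setminus\{i\}}$. Taking the coefficient of $t$, we get
\begin{equation*}
\partial_v\VV_S\subset\VV_{S\setminus\{i\}}. \tag{3.3}
\end{equation*}
If $H\supset V_S$, then $\VV_S$ is preserved both by fixing the variable $z$ and by multiplying by polynomials in $z$. Therefore
\begin{equation*}
\VV_S=(\VV_S\cap\R[y])\otimes\R[z]. \tag{3.4}
\end{equation*}

\lead{Lemma 3.4.} \textit{Every member of $\WW_S$ is a sum of products $Qh$ in which, for some nonempty $T\subset S$, we have $Q\in\WW_T$, $\deg Q<|T|$, and $h$ is a $V_T$-invariant polynomial.}

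\lead{Proof.} We prove this by induction on $|S|$, together with the assertion that $\WW_S^\perp$ is $|S|$-regular. For $S=\{i\}$ take $Q=1$, and note that $\WW_S^\perp=I_{V_i}$.

Let $|S|\ge2$. By (3.4), with $H=V_S$, the ideal $\WW_S^\perp$ is generated by the annihilator of $\WW_S\cap\R[y]$ in $\R[\partial_y]$. So in both assertions we may replace $\R^n$ by $V_S$. Then $\sum_{i\in S}I_{V_i}=\mathfrak m$, and (3.3) gives
\[
I_{V_i}\WW_{S\setminus\{i\}}^\perp\subset\WW_S^\perp\subset\WW_{S\setminus\{i\}}^\perp,\qquad i\in S.
\]
By Theorem 2.3, $\WW_S^\perp$ is $|S|$-regular. Suppose that a homogeneous $q$ of degree at least $|S|$ lies in every $\WW_{S\setminus\{i\}}^\perp$. Then $\mathfrak mq\subset\WW_S^\perp$, so $q\in\WW_S^\perp$. By duality, $\WW_S$ coincides with $\sum_{i\in S}\WW_{S\setminus\{i\}}$ in all degrees at least $|S|$. In these degrees we apply the induction hypothesis. In lower degrees we take $T=S$ and $h=1$.

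\bigskip

For rational matrices the next lemma is due to Christ \cite[Theorem 2.2]{C}. Our proof is different. It uses the reproduction of polynomials by box splines (see \cite{BHR}).

\lead{Lemma 3.5.} \textit{If all entries of the matrices $A^i$ are algebraic, then $\WW=\RR$.}

\lead{Proof.} Let $F=\mathbb Q(\theta)\subset\R$ be a number field containing the entries. The root $\theta$ of its minimal polynomial is simple. So the algebra $F\otimes_{\mathbb Q}\R$ has a direct factor $\R$, on which $F$ acts by ordinary multiplication. Put $U=F^n\otimes_{\mathbb Q}\R$. This factor gives real linear maps $\iota:\R^n\to U$ and $\pi:U\to\R^n$ such that $\pi\iota$ is the identity and $\pi$ is the inclusion on $F^n$. They commute with matrices over $F$. Hence $\iota(V_i)\subset U_i$ and $\pi(U_i)\subset V_i$, where $U_i=(V_i\cap F^n)\otimes_{\mathbb Q}\R$ is the kernel of $A^i$ on $U$.

A basis of $F^n$ over $\mathbb Q$ generates a lattice $\Lambda\subset U$, and $\Lambda_i=\Lambda\cap U_i$ is a lattice in $U_i$. Normalize Lebesgue measure so that $\Lambda$ has covolume $1$. Let $\mu_0,\mu_1,\dots,\mu_k$ be the uniform probability measures on fundamental parallelepipeds of $\Lambda,\Lambda_1,\dots,\Lambda_k$.

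Let $P(x)=\sum f_i(A^ix)$ be a homogeneous polynomial of degree $m$. Take $\psi_0\in C_c^\infty(U)$ with integral $1$, and put
\[
\psi=\psi_0*\mu_0^{*(m+1)}*\mu_1*\dots*\mu_k,\qquad
G_i(\xi)=\sum_{\lambda\in\Lambda}f_i(A^i\pi\lambda)\,\psi(\xi-\lambda).
\]
The sum is locally finite, so $G_i$ is smooth. It is a $\Lambda_i$-periodic function convolved with $\mu_i$, so it is $U_i$-invariant. The Fourier transform of $\psi$ vanishes to order at least $m+1$ at the nonzero points of the dual lattice. Poisson summation therefore gives $\sum G_i=(P\circ\pi)*\psi$. Hence $\sum G_i(\iota x)$ equals $P(x)$ plus a polynomial of lower degree. Each $G_i\circ\iota$ is $V_i$-invariant, and so is its Taylor term of degree $m$ at the origin. These terms add up to $P$, and thus $P\in\RR$.

\heading{4. Generalized ridge function representation}

Let $\LL$ be the set of the subspaces $V_S$, $S\ne\emptyset$. Call $\HH\subset\LL$ an \emph{upper set} if it contains, with each of its members, all larger members of $\LL$. Removing a minimal member from an upper set leaves an upper set.

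\lead{Lemma 4.1.} \textit{Let $\VV=\RR$ or $\VV=\WW$. A function $f\in C^s(\Omega)$ is annihilated by $\VV^\perp$ if and only if it is a finite sum of products $Ph$ in which, for some nonempty $S$, we have $P\in\VV_S$ and $h\in C^s(\Omega)$ is $V_S$-invariant.}

\lead{Proof.} Such an $h$ is a locally uniform limit of $V_S$-invariant polynomials. So $Ph$ is a limit of members of $\VV$, and it is annihilated by $\VV^\perp$.

Conversely, let $\VV^\perp f=0$. By (3.3),
\begin{equation*}
\VV_S^\perp\prod_{i\notin S}I_{V_i}\subset\VV^\perp\qquad\text{for every }S. \tag{4.1}
\end{equation*}
Taking $S=\emptyset$, we see that $f$ has type $\LL$. We prove the assertion for functions whose type is an upper set $\HH$, by induction on $|\HH|$. If $\HH=\emptyset$, then $f=0$. Otherwise let $H$ be a minimal member of $\HH$, and put
\begin{equation*}
\HH'=\HH\setminus\{H\},\qquad S=\{i:\ V_i\subset H\}. \tag{4.2}
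\end{equation*}
Then $V_S=H$, and $\HH+V_i\subset\HH'$ for every $i\notin S$.

By Theorem 3.1 we have $f=u+u'$, where $u,u'\in C^s(\Omega)$ have types $H$ and $\HH'$. Let $q\in\VV_S^\perp$. By (4.1), $qf$ has type $\{V_i:i\notin S\}$. It also has type $\HH$, and hence type $\HH'$. Therefore $qu=qf-qu'$ has type $\HH'$.

Choose a homogeneous basis $(P_l)$ of $\R[y]$ that contains a basis of $\VV_S\cap\R[y]$. Write $u$ as a finite sum $\sum_lP_l(y)h_l(z)$ with $h_l\in C^s$. Suppose that $P_l\notin\VV_S$. Let $q\in\R[\partial_y]$ be the homogeneous operator with $(qP_l)(0)=1$ and $(qP_j)(0)=0$ for $j\ne l$. By (3.4), $(qP)(0)=0$ for all $P\in\VV_S$, so $q\in\VV_S^\perp$. Since
\[
h_l=\sum_\beta\frac{(-y)^\beta}{\beta!}\,\partial_y^\beta qu,
\]
the functions $h_l$ and $P_lh_l$ have type $\HH'$. It follows that
\[
f-\sum_{P_l\in\VV_S}P_lh_l
\]
has type $\HH'$. This function lies in $C^s(\Omega)$ and is annihilated by $\VV^\perp$, so the induction hypothesis applies to it.

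\bigskip

We can now prove the two main theorems.

\lead{Theorem 4.1.} \textit{Let the real matrices $A^1,\dots,A^k$ be arbitrary, and let $f\in C^s(\Omega)$, $0\le s\le\infty$. The following conditions are equivalent.}

\textit{(a) $f(x)=\sum g_i(A^ix)$ with $g_i\in C^s(A^i\Omega)$.}

\textit{(b) $f(x)=\sum f_i(A^ix)$ almost everywhere, with Lebesgue measurable $f_i$.}

\textit{(c) $f(x)=\sum f_i(A^ix)$ with locally bounded, possibly nonmeasurable, $f_i$.}

\textit{(d) $f$ is a locally uniform limit of sums (1.1) with continuous $f_i$.}

\textit{(e) $q(\partial)f=0$, in the sense of distributions, for every polynomial $q$ that vanishes on the row spaces of all the $A^i$.}

\lead{Proof.} A polynomial $q$ vanishes on the row space of $A^i$ if and only if $q(\partial)\in I_{V_i}$. Thus the operators in (e) form the ideal $\bigcap_i I_{V_i}=\RR^\perp$. If $P\in\RR_S$ and $h\in C^s(\Omega)$ is $V_S$-invariant, then $Ph$ has the form in (a). So (e) implies (a) by Lemma 4.1. Clearly (a) implies (b), (c) and (d), and (d) implies (e).

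Assume (c). The integral of continuous compactly supported functions extends to a positive, translation invariant linear functional on all bounded compactly supported functions. To obtain it, periodize and apply an invariant mean on the torus, regarded as a discrete abelian group. Use this functional to convolve (1.1) with a mollifier. On the left we get the ordinary mollification of $f$. The $i$-th term on the right is smooth and is annihilated by $I_{V_i}$. Hence (e) holds.

It remains to deduce (e) from (b). Condition (e) is local, so after a translation it is enough to prove the following statement for germs at the origin.

\smallskip
\emph{Let $\HH$ be an upper set. If a continuous germ $f$ is a sum of $V_i$-invariant germs $F_i$ of type $\HH$, then it is a sum of $V_i$-invariant continuous germs.}
\smallskip

For $\HH=\LL$ the condition on types is automatic. For $\HH=\emptyset$ we have $f=0$. We use induction on $|\HH|$, with $H$, $\HH'$ and $S$ as in (4.2).

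The germ $F_i$ has type $\HH+V_i$. This is a subset of $\HH$ whose members contain $V_i$, and it contains $H$ only if $i\in S$. Applying Theorem 3.2 in the space $\R^n/V_i$, we get
\[
F_i=u_i+u_i',
\]
where $u_i$ and $u_i'$ are $V_i$-invariant and have types $H$ and $\HH'$. Moreover, $u_i=0$ for $i\notin S$. By Theorem 3.1 on a small ball, $f=u+u'$ with continuous $u$ and $u'$ of types $H$ and $\HH'$. The germ
\[
w=\sum u_i-u=u'-\sum u_i'
\]
has both of these types.

For $i\in S$ choose linear maps $\rho_i$ from $\R[y]$ to its subspace of $V_i$-invariant polynomials, so that $\sum_i\rho_iP=P$ for all $P\in\RR_S\cap\R[y]$. Put $\rho_i=0$ for $i\notin S$. Let these maps act on germs of type $H$ by
\[
\rho_i\Big(\sum_\alpha y^\alpha c_\alpha(z)\Big)=\sum_\alpha\rho_i(y^\alpha)\,c_\alpha(z).
\]
For almost every small $z$, the polynomial $y\mapsto u_j(y+z)$ belongs to $\RR_S$. So $\sum_i\rho_iu_j=u_j$, and consequently
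\[
f-\sum_i\rho_iu=\sum_i(u_i'+\rho_iw).
\]
Each $\rho_iu$ is continuous and $V_i$-invariant. Each $u_i'+\rho_iw$ is $V_i$-invariant, and it has type $\HH'$ by Lemma 2.2. The induction hypothesis completes the proof.

\lead{Theorem 4.2.} \textit{Let the real matrices $A^1,\dots,A^k$ be arbitrary, and let $0\le s\le\infty$. A function $f\in C^s(\Omega)$ has the form (1.1), with no condition on the $f_i$, if and only if it is a finite sum}
\begin{equation*}
f(x)=\sum_{i=1}^kg_i(A^ix)+\sum_lP_l(x)\,h_l(B^lx) \tag{4.3}
\end{equation*}
\textit{in which all $g_i$ and $h_l$ are of class $C^s$, and for each $l$ there is a set $S$ of at least two indices with the following properties.}

\textit{(i) $P_l\in\WW_S$ and $\deg P_l\le|S|-1$.}

\textit{(ii) The rows of $B^l$ form a basis of the intersection of the row spaces of the $A^i$, $i\in S$. If this intersection is zero, then $h_l$ is a constant.}

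\lead{Proof.} Condition (ii) says that $\ker B^l=V_S$. Thus $h_l(B^lx)$ is a function of $A^ix$ for every $i\in S$, and (4.3) implies (1.1).

For the converse we use cycles, as in \cite{Is,C}. A \emph{cycle} is a finitely supported measure $\mu=\sum c_\nu\delta_{x_\nu}$ whose image under each $A^i$ is zero. A function on $\R^n$ has the form (1.1) if and only if every cycle annihilates it. Indeed, a function defines a linear functional on finitely supported measures. This functional factors through the map $\mu\mapsto(A^1_*\mu,\dots,A^k_*\mu)$ if and only if it vanishes on the kernel of that map.

Assume (1.1), and let $f_\varepsilon$ be a mollification of $f$. For every cycle we have $\sum c_\nu f(x+tx_\nu)=0$ whenever all these points lie in $\Omega$. Hence
\[
\sum_\nu c_\nu f_\varepsilon(x+tx_\nu)=0
\]
for $x$ in the domain of $f_\varepsilon$ and small $t$. Differentiating at $t=0$, we find that every cycle annihilates every homogeneous Taylor term of $f_\varepsilon$ at $x$. So these terms lie in $\WW$, and $(qf_\varepsilon)(x)=0$ for all $q\in\WW^\perp$. Letting $\varepsilon\to0$, we obtain
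\begin{equation*}
\WW^\perp f=0. \tag{4.4}
\end{equation*}
By Lemmas 4.1 and 3.4, $f$ is a finite sum of products $Ph$, where $P\in\WW_S$, $\deg P<|S|$, and $h\in C^s(\Omega)$ is $V_S$-invariant. The products with $|S|=1$ form the first sum in (4.3). The others form the second.

\lead{Remark 1.} If any two of the row spaces meet only at zero, then all $h_l$ are constants, and the second sum in (4.3) is a polynomial of degree at most $k-1$. For $n_i=1$ and $\Omega=\R^n$ this is \cite[Theorem 4.2]{AI}.

In general a polynomial is not enough. Let $a^i=(1,t_i,t_i^2)$, where $t_1,\dots,t_7$ are algebraically independent. Aliev \cite{A} showed that $x_2^2$ is a sum of ridge functions on $\R^3$ with these directions. On $\R^4$ put $A^ix=(x_1+t_ix_2+t_i^2x_3,\ x_4)$. Then $f=x_2^2e^{x_4}$ has the form (1.1). The operator $\partial_2^2-\partial_1\partial_3$ annihilates every sum (1.2), but it maps $f$ to $2e^{x_4}$. So $f$ differs from each such sum by a function that is not a polynomial.

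\lead{Remark 2.} If $\Omega=\R^n$, then Lemma 3.1 needs neither cutoffs nor a passage to the limit. In view of (2.2), the functions in Lemma 4.1 are then obtained from $f$ by finitely many sums, convolutions with compactly supported measures, multiplications by polynomials and integrations $R_j$. These operations preserve the local H\"older classes $C^{s,\alpha}$ and the class of real analytic functions. Hence, on $\R^n$, Theorems 4.1 and 4.2 hold for these classes too.

\bigskip

The first corollary shows that the answer to the original question depends only on the matrices, and not on $s$ or $\Omega$.

\lead{Corollary 4.1.} \textit{Every $f\in C^s(\Omega)$ of the form (1.1) has the form (1.2) if and only if $\WW=\RR$. This is the case if all entries of the $A^i$ are algebraic. It is also the case, for arbitrary real entries, if all $n_i=n-1$.}

\lead{Proof.} If $\WW=\RR$, then (4.4) is condition (e) of Theorem 4.1. Conversely, if $P\in\WW$ has the form (1.2) on $\Omega$, then $\RR^\perp P=0$, and so $P\in\RR$.

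For algebraic entries we apply Lemma 3.5. If all $n_i=n-1$, choose a nonzero vector $v$ on each of the distinct lines $V_i$. The product of the operators $\partial_v$ generates $\RR^\perp$, and it annihilates $\WW$. Hence $\WW=\RR$.

\bigskip

By duality, Theorem 4.1 also gives the consistency conditions for an arbitrary finite set of tomographic projections.

\lead{Corollary 4.2.} \textit{Let $\nu_i$ be finite signed measures with compact support in $A^i\Omega$. There is a finite signed measure $\nu$ with compact support in $\Omega$ and with $A^i_*\nu=\nu_i$ for all $i$ if and only if}
\[
\sum_{i=1}^k\int p_i\,d\nu_i=0
\]
\textit{for all polynomials $p_i$ such that $\sum p_i(A^ix)\equiv0$.}

\lead{Proof.} By Theorem 4.1, the map $(g_i)\mapsto\sum g_i\circ A^i$ from $\prod C(A^i\Omega)$ to $C(\Omega)$ has closed range. By the closed range theorem for Fr\'echet spaces, the range of its transpose $\nu\mapsto(A^i_*\nu)$ is the annihilator of its kernel.

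In terms of $G_i=g_i\circ A^i$, this kernel is the space of continuous solutions of the system $\sum G_i=0$, $I_{V_i}G_i=0$. By mollification and Theorem 2.1, exponential polynomial solutions are dense in it. Their Taylor polynomials solve the same system. So the polynomial solutions are dense in the kernel, and the corollary follows.

\end{document}
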